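\documentclass[12pt,a4paper]{amsart}
\usepackage[top=1.15in, bottom=1.15in, left=1.17in, right=1.17in]{geometry}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The density of Fano quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how often a wild acyclic quiver has a moduli space which is a Fano manifold of maximal Picard rank. Among all Schur roots, this happens with density $6/\pi^2$ if the antisymmetrized Euler form has rank two, and with density zero otherwise. In the second case, the exceptions near a general direction lie in finitely many linear series.
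\end{abstract}
\maketitle
\parindent0pt

\section{Introduction}

Franzen, Reineke and Sabatini \cite{FRS} found a source of Fano manifolds of arbitrarily large dimension among the moduli spaces of quiver representations of \cite{King}. If a dimension vector $\dd$ of an acyclic quiver $Q$ is coprime and amply stable for its canonical stability, then the corresponding moduli space is Fano, of Picard rank $|Q_0|-1$.\\[1ex]
These varieties were proposed as a testing ground for the Mukai conjecture. The conjecture was verified in \cite{RMukai} for dimension vectors in the interior of the fundamental domain, and a proof for all Fano manifolds has recently been released \cite{OAI}. The size of the class itself is less well understood. The hypothesis of \cite{FRS} is presented there as a mild genericity condition, and is checked in several families of examples; further infinite series, attached to extended Dynkin quivers, are constructed in \cite{BR}. But the canonical stability is dictated by $\dd$, and cannot be moved off a wall. It is therefore natural to ask how many dimension vectors of a given quiver lead to Fano manifolds.\\[1ex]
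We answer this question for every connected wild acyclic quiver (see Theorem \ref{main}). Call $\dd$ a Fano root if, for some stability, all semistable representations are stable, the unstable locus has codimension at least two, and the moduli space is Fano. The proportion of Fano roots among the Schur roots of size at most $N$ has a limit as $N\to\infty$, and this limit depends only on the rank of the antisymmetrized Euler form: it is $6/\pi^2$ if the rank is two, and zero otherwise. In the latter case, the semistable moduli space for the canonical stability is almost always a non-$\mathbb{Q}$-factorial variety of Picard rank one, and the Fano roots near a general direction are confined to finitely many linear subspaces, whose dimension we bound sharply.\\[1ex]
The subspace quivers, the generalized Kronecker quivers and the thickened subspace quivers treated in \cite{FRS} all have rank two. Our theorem explains why, for these quivers, the Fano property is governed by the coprimality of two integers, and shows that this behavior is exceptional.\\[1ex]
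The result is asymptotic, and falls short of a classification in two respects. We show that the Fano roots accumulating at special directions, such as the series of \cite{BR}, have density zero, but we do not list them. And, as in \cite{FRS}, we do not count moduli spaces whose unstable locus contains a divisor.\\[1ex]
Section \ref{s2} collects the facts on quiver moduli and root systems that we need. In Section \ref{s3} we prove the main representation-theoretic statement: if $\dd$ is a large Schur root in a general direction, then every large dimension vector of nearly the same direction on which the canonical stability of $\dd$ vanishes is amply stable for it. The starting point is an identity of Kac \cite{Kac1}; estimates of this kind are used in \cite{RMukai} inside the fundamental domain, and we extend them to its Weyl translates. In Section \ref{s4} this turns the Fano property into a question on lattice points, which we settle by a transference theorem. The finiteness argument there is in the spirit of those of Lawrence \cite{Law} and Borisov \cite{Bor} for subgroups of tori and toric singularities. Section \ref{s5} contains examples. In particular, we show that, among trees, the hypothesis of \cite{FRS} can be met with full support only by subspace quivers and their opposites.

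\section{Recollections on quiver moduli and roots}\label{s2}

\subsection{Quiver moduli}\label{s21}

Throughout, $Q$ is a finite connected acyclic quiver with $n$ vertices which is wild, that is, neither Dynkin nor extended Dynkin. We work over $\mathbb{C}$. We write $\ii$ for the basis vector of $\mathbb{Z}Q_0$ at a vertex $i$, and $\|\_\|$ for the Euclidean norm on $\mathbb{R}Q_0$ and on its dual. Inequalities between vectors are meant componentwise. The Euler form, its symmetrization and its antisymmetrization are
$$\langle\dd,\ee\rangle=\sum_{i\in Q_0}d_ie_i-\sum_{\alpha:i\to j}d_ie_j,$$
$$(\dd,\ee)=\langle\dd,\ee\rangle+\langle\ee,\dd\rangle,\qquad \{\dd,\ee\}=\langle\dd,\ee\rangle-\langle\ee,\dd\rangle.$$
The Euler form is non-degenerate, since $Q$ is acyclic. We denote by $r$ the rank of $\{\_,\_\}$, a positive even number. The canonical stability of $\dd$ is $\kappa_\dd=\{\dd,\_\}$; explicitly,
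\begin{equation}\label{kappa}
\kappa_\dd(\ii)=\sum_{\alpha:i\to j}d_j-\sum_{\alpha:j\to i}d_j.
\end{equation}
Let $R_\dd$ be the affine space of representations of dimension vector $\dd$, and let $PG_\dd$ be the quotient of $\prod_i{\rm GL}_{d_i}$ by the scalars. Let $\Stab(\dd)$ be the group of integral linear forms $\Theta$ with $\Theta(\dd)=0$. We write $\Theta(X)$ for the value of $\Theta$ on the dimension vector of a representation $X$. A point of $R_\dd$ is $\Theta$-semistable (resp.\ $\Theta$-stable) if $\Theta(X)\leq0$ (resp.\ $\Theta(X)<0$) for each of its non-zero proper subrepresentations $X$.\\[1ex]
By \cite{King}, these are the notions of geometric invariant theory for the character $\chi_\Theta(g)=\prod_i\det(g_i)^{-\Theta(\ii)}$. The semistable locus $R_\dd^{\Theta-{\rm sst}}$ has a normal projective good quotient $M_\dd^{\Theta-{\rm sst}}$, and the stable locus $R_\dd^{\Theta-{\rm st}}$ is a principal $PG_\dd$-bundle over a smooth open subset $M_\dd^{\Theta-{\rm st}}$ of it. The vector $\dd$ is {\it $\Theta$-coprime} if $\Theta(\ee)\neq0$ for all dimension vectors $\ee\leq\dd$ other than $0$ and $\dd$. It is {\it $\Theta$-amply stable} \cite{RS} if the stable locus is non-empty and its complement has codimension at least two.\\[1ex]
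Every $\Theta'\in\Stab(\dd)$ defines a line bundle $\mathcal{L}(\Theta')$ on $M_\dd^{\Theta-{\rm st}}$. The anticanonical bundle is $\mathcal{L}(\kappa_\dd)$, because $PG_\dd$ acts on $\det R_\dd$ by $\chi_{\kappa_\dd}$, and trivially on the determinant of its Lie algebra. If $\dd$ is $\Theta$-amply stable, the sections of $\mathcal{L}(\Theta')$ are the $\chi_{\Theta'}$-semi-invariant functions on $R_\dd$. If moreover all $d_i$ are positive, $\mathcal{L}$ is an isomorphism from $\Stab(\dd)\simeq\mathbb{Z}^{n-1}$ to the Picard group. These facts are stated in \cite[Sections 3 and 4]{FRS} for coprime $\dd$, but they follow from descent along the principal bundle and do not need coprimality.

\subsection{Roots}\label{s22}

The Weyl group $W$ is generated by the reflections $\xx\mapsto\xx-(\xx,\ii)\ii$. It preserves $(\_,\_)$ and the set of roots, and every root is either positive or negative. Let
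$$F=\{\xx\in\mathbb{R}Q_0\,:\,x_i\geq0\mbox{ and }(\xx,\ii)\leq0\mbox{ for all }i\},\qquad Z=\bigcup_{w\in W}wF,$$
and let $F^\circ\subset F$ be defined by the strict inequalities. Since $Q$ is wild, $F^\circ$ is non-empty \cite[Theorem 4.3]{KacB}. By \cite{Kac1}, the dimension vector of an indecomposable representation is a positive root. A positive root $\ba$ is either real, in which case $\langle\ba,\ba\rangle=1$, or imaginary, in which case it lies in $Z$. For $w\in W$, the set
$$I_w=\{\ba\,:\,\ba\mbox{ is a positive root and }w^{-1}\ba\leq0\}$$
is finite and consists of real roots.\\[1ex]
By \cite[Proposition 3.12]{KacB}, we have $w\xx\geq\xx$ for $\xx\in F$, and the Tits cone is convex. Hence $Z$ is the intersection of the negative of the Tits cone with the set of all $\xx$ such that $w\xx\geq0$ for every $w$. In particular, $Z$ is convex. We also see that all coordinates of a point of $wF^\circ$ are positive.

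\subsection{General representations}

A dimension vector is a {\it Schur root} if it carries a representation with endomorphism ring $\mathbb{C}$. We write $\ext(\ba,\bb)$ for the minimum of $\dim\Ext^1$ on $R_\ba\times R_\bb$; it is subadditive in both arguments, and $\ext(\ba,\bb)=0$ implies $\langle\ba,\bb\rangle\geq0$. We write $\ba'\hookrightarrow\ba$ if every representation of dimension vector $\ba$ has a subrepresentation of dimension vector $\ba'$. We use the following three results.
\begin{itemize}
\item[(G1)] A Schur root $\dd$ carries a $\kappa_\dd$-stable representation \cite[Theorem 6.1]{Scho}.
\item[(G2)] If $\dd\neq0$ is not a Schur root, it is a sum of at least two Schur roots $\ba_k$ with $\ext(\ba_k,\ba_l)=0$ for $k\neq l$. If $\ba,\bb\neq0$ and $\ext(\ba,\bb)=\ext(\bb,\ba)=0$, then $\ba+\bb$ is not a Schur root \cite{Kac2}.
\item[(G3)] We have $\ext(\ba,\bb)=\max\limits_{\ba'\hookrightarrow\ba}(-\langle\ba',\bb\rangle)=\max\limits_{\bb'\hookrightarrow\bb}(-\langle\ba,\bb-\bb'\rangle)$ \cite[Theorem 5.4]{Scho}.
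\end{itemize}

\section{Stability near a ray}\label{s3}

\subsection{Regular directions}

We call $\xx\in\mathbb{R}Q_0$ {\it regular} if there is $w\in W$ such that $\xx\in wF^\circ$ and
$$\langle\bb,\xx\rangle\neq0\neq\langle\xx,\bb\rangle$$
for every non-zero dimension vector $\bb$ with $\bb\leq\ba$ for some $\ba\in I_w$. Whenever a regular $\xx$ is given, $w$ denotes such an element. The regular points form an open cone $Z^{\rm reg}$ containing $F^\circ$, and $Z\setminus Z^{\rm reg}$ lies in a countable union of hyperplanes. For $\varepsilon>0$ we put
$$U_\varepsilon(\xx)=\Big\{\dd\in\mathbb{N}Q_0\,:\,\|\dd\|>\frac1\varepsilon,\ \Big\|\frac{\dd}{\|\dd\|}-\frac{\xx}{\|\xx\|}\Big\|<\varepsilon\Big\}.$$
We say that a statement holds {\it for $\dd$ near $\xx$} if it holds on $U_\varepsilon(\xx)$ for some $\varepsilon>0$. A set of dimension vectors is {\it negligible} if it has $o(N^n)$ elements of norm at most $N$.

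\begin{lemma}\label{local} Let $E\subset Z$ be a set of dimension vectors. Suppose that, for every regular $\xx$, the set $E\cap U_\varepsilon(\xx)$ is negligible for some $\varepsilon>0$. Then $E$ is negligible.
\end{lemma}

\begin{proof} Let $B$ be the closed unit ball. The boundary of the convex set $Z$ has measure zero, so $Y=(\overline{Z}\cap B)\setminus Z^{\rm reg}$ is a compact null set. Given $\eta>0$, cover $Y$ by finitely many open cubes of total volume less than $\eta$. For large $N$, their $N$-fold dilates contain at most $\eta N^n$ lattice points. The part of $\overline{Z}\cap B$ outside these cubes is a compact subset of $Z^{\rm reg}$. Hence all but finitely many lattice points of the cone over it are covered by finitely many of the given sets $U_\varepsilon(\xx)$. So $E$ has at most $\eta N^n+o(N^n)$ elements of norm at most $N$.
\end{proof}

\subsection{An estimate for the symmetrized Euler form}

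\begin{lemma}\label{estimate} Let $\xx$ be regular. There are $c,\varepsilon>0$ such that
$$(\ff,\g)\leq-c\,\|\ff\|\,\|\g\|$$
whenever $\ff+\g\in U_\varepsilon(\xx)$, $w^{-1}\ff\geq0$ and $w^{-1}\g\geq0$.
\end{lemma}

\begin{proof} Put $\ff'=w^{-1}\ff$, $\g'=w^{-1}\g$ and $\yy=\ff'+\g'$. For small $\varepsilon$, the vector $\yy/\|\yy\|$ stays in a compact subset of $F^\circ$. Thus there is $c_1>0$ with $y_i\geq c_1\|\yy\|$ and $-(\yy,\ii)\geq c_1\|\yy\|$ for all $i$. Let $t_i=f'_i/y_i\in[0,1]$. From
\begin{equation}\label{tt}
t_i(1-t_j)+t_j(1-t_i)=t_i(1-t_i)+t_j(1-t_j)+(t_i-t_j)^2
\end{equation}
we obtain Kac's identity
$$(\ff',\g')=\sum_i(\yy,\ii)\,y_i\,t_i(1-t_i)-\sum_{\alpha:i\to j}y_iy_j(t_i-t_j)^2.$$
It gives $(\ff,\g)=(\ff',\g')\leq-c_1^2\|\yy\|^2T$, where
$$T=\sum_it_i(1-t_i)+\sum_{\alpha:i\to j}(t_i-t_j)^2.$$
Any two vertices $i,j$ are joined by a walk along fewer than $n$ distinct arrows. So (\ref{tt}) and the Cauchy--Schwarz inequality yield $t_i(1-t_j)\leq nT$ for all $i,j$, and therefore
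$$\|\ff'\|\,\|\g'\|\leq\sum_{i,j}y_iy_jt_i(1-t_j)\leq n^2\|\yy\|^2T.$$
The lemma follows, since $w$ changes norms by a bounded factor.
\end{proof}

\subsection{The Schur cone}

\begin{lemma}\label{schur} Let $\xx$ be regular. Either all $\dd$ near $\xx$ are Schur roots, or none is. The first case holds for $\xx\in F^\circ$.
\end{lemma}

\begin{proof} For $\dd$ near $\xx$ and $\ba\in I_w$, all coordinates of $\dd-\ba$ are positive. We claim that such a $\dd$ fails to be a Schur root if and only if
\begin{equation}\label{split}
\ext(\ba,\dd-\ba)=0=\ext(\dd-\ba,\ba)\quad\mbox{for some }\ba\in I_w.
\end{equation}
This condition is sufficient by (G2). Conversely, let $\dd=\sum_k\ba_k$ be a decomposition as in (G2). Then $(\ba_1,\dd-\ba_1)\geq0$. By Lemma \ref{estimate}, the roots $w^{-1}\ba_k$ cannot all be positive. So some $\ba_k$ lies in $I_w$, and it satisfies (\ref{split}).\\[1ex]
By (G3), condition (\ref{split}) depends only on the signs of the numbers $\langle\bb,\dd-\ba\rangle$ and $\langle\dd-\ba,\bb\rangle$ for $\ba\in I_w$ and $0\neq\bb\leq\ba$. For $\dd$ near $\xx$, these are the signs of $\langle\bb,\xx\rangle$ and $\langle\xx,\bb\rangle$. This proves the first assertion. The second holds because $I_w$ is empty for $w=1$.
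\end{proof}

We define the {\it Schur cone} $\Sigma$ as the set of regular $\xx$ for which all $\dd$ near $\xx$ are Schur roots. By Lemma \ref{schur}, it is open and closed in $Z^{\rm reg}$, and it contains $F^\circ$. Its boundary lies in $\overline{Z}\setminus Z^{\rm reg}$, and thus has measure zero. The real roots lie on a quadric, so they form a negligible set. Applying Lemma \ref{local}, we find:

\begin{corollary}\label{count} The set of Schur roots and the set of lattice points of $\Sigma$ differ by a negligible set. The number of Schur roots of norm at most $N$ is asymptotic to $vN^n$, where $v>0$ is the volume of the intersection of $\Sigma$ with the unit ball.
\end{corollary}

\subsection{Neighboring dimension vectors}

The next statement provides all the semistable representations that we will need.

\begin{proposition}\label{key} For every $\xx\in\Sigma$ there is $\varepsilon>0$ with the following property: if $\dd,\ee\in U_\varepsilon(\xx)$ and $\{\dd,\ee\}=0$, then $\ee$ is $\kappa_\dd$-amply stable. In particular, every $\dd$ near $\xx$ is $\kappa_\dd$-amply stable.
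\end{proposition}

\begin{proof} Let $b$ be the operator norm of $\{\_,\_\}$, and let $c$ be as in Lemma \ref{estimate}. We choose $\varepsilon$ so small that Lemma \ref{estimate} applies, that $(2b+2)\varepsilon<c/2$, and that every $\yy\in U_\varepsilon(\xx)$ is a Schur root with the following property: for all $\ba\in I_w$, we have $\|\ba\|<\|\yy\|$, and $\langle\ba,\yy\rangle$ and $\langle\yy,\ba\rangle$ have the same signs as $\langle\ba,\xx\rangle$ and $\langle\xx,\ba\rangle$, respectively. Write $\kappa=\kappa_\dd$. By (G1), there is a $\kappa$-stable representation $S$ of dimension vector $\dd$.\\[1ex]
The pairs consisting of a point of $R_\ee$ and a subrepresentation of dimension vector $\ff$ form a vector bundle over a product of Grassmannians, of total dimension $\dim R_\ee+\langle\ff,\ee-\ff\rangle$. Hence every $V\in R_\ee$ outside a closed subset of codimension at least two satisfies
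\begin{equation}\label{general}
\langle\ff,\ee-\ff\rangle\geq-1\quad\mbox{for all dimension vectors $\ff$ of subrepresentations of $V$.}
\end{equation}
We show that such a $V$ is $\kappa$-stable. If it is not, the maximum of $\kappa$ on all subrepresentations of $V$ is attained at a non-zero proper subrepresentation $X$. Let $\ff$ and $\g$ be the dimension vectors of $X$ and $V/X$. By maximality, $\kappa\geq0$ on every quotient of $X$, and $\kappa\leq0$ on every subrepresentation of $V/X$.\\[1ex]
We first prove $w^{-1}\ff\geq0$. Let $A$ be an indecomposable summand of $X$, and suppose that its dimension vector $\ba$ lies in $I_w$. Since $\langle\ba,\ba\rangle=1$, condition (\ref{general}) gives $\langle\ba,\ee\rangle\geq0$. By the choice of $\varepsilon$, it follows that $\langle\ba,\dd\rangle>0$, so there is a non-zero map $A\to S$. Its image is a proper subrepresentation of $S$, as $\|\ba\|<\|\dd\|$, and thus $\kappa$ is negative on it. But the image is also a quotient of $X$, a contradiction. So $w^{-1}\ba\geq0$ for all summands of $X$.\\[1ex]
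Dually, suppose that an indecomposable summand $A$ of $V/X$ has dimension vector $\ba\in I_w$. Condition (\ref{general}) for the kernel of $V\to A$ gives $\langle\ee,\ba\rangle\geq0$, whence $\langle\dd,\ba\rangle>0$, and there is a non-zero map $S\to A$. Its image is a proper quotient of $S$, so $\kappa$ is positive on it. But it is also a subrepresentation of $V/X$, a contradiction. Hence $w^{-1}\g\geq0$.\\[1ex]
Let $\mu=\min(\|\ff\|,\|\g\|)\geq1$, so that $\|\ff\|\,\|\g\|\geq\mu\|\ee\|/2$. Lemma \ref{estimate} and (\ref{general}) give
$$\{\ee,\ff\}=(\ff,\g)-2\langle\ff,\g\rangle\leq-\frac c2\,\mu\|\ee\|+2.$$
Put $t=\|\ee\|/\|\dd\|$ and $\mathbf{z}=\ee-t\dd$. Then $\|\mathbf{z}\|\leq2\varepsilon\|\ee\|$ and $\{\mathbf{z},\ee\}=0$. Thus $\{\mathbf{z},\ff\}=-\{\mathbf{z},\g\}$, and this number has absolute value at most $2b\varepsilon\mu\|\ee\|$. Since $\mu\|\ee\|>1/\varepsilon$, we arrive at
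$$t\,\kappa(\ff)=\{\ee,\ff\}-\{\mathbf{z},\ff\}\leq\Big(-\frac c2+2\varepsilon+2b\varepsilon\Big)\mu\|\ee\|<0.$$
This contradicts $\kappa(X)\geq0$.
\end{proof}

\section{Fano roots}\label{s4}

\subsection{A criterion}

We call $\dd$ a {\it Fano root} if there is $\Theta\in\Stab(\dd)$ such that $\dd$ is $\Theta$-amply stable, $R_\dd^{\Theta-{\rm sst}}=R_\dd^{\Theta-{\rm st}}$, and the smooth projective variety $M_\dd^{\Theta-{\rm st}}$ is Fano. Every Fano root is a Schur root, and every dimension vector to which \cite[Theorem 4.2]{FRS} applies is a Fano root.

\begin{lemma}\label{criterion} A dimension vector $\dd$ is a Fano root if and only if it is $\kappa_\dd$-amply stable and every $\kappa_\dd$-semistable point of $R_\dd$ is stable.
\end{lemma}

\begin{proof} The condition is sufficient, since $\mathcal{L}(\kappa_\dd)$ is then both the anticanonical bundle and the ample bundle of the quotient construction.\\[1ex]
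Conversely, let $\Theta$ be as in the definition, so that $\mathcal{L}(\kappa_\dd)$ is ample on $M=M_\dd^{\Theta-{\rm st}}$. Then every $\Theta$-stable point is $\kappa_\dd$-semistable. Now let $V$ be any $\kappa_\dd$-semistable point. Choose a semi-invariant $h$ with $h(V)\neq0$ whose weight is a positive multiple of $\kappa_\dd$. By ampleness, the open set $\{h\neq0\}\subset M$ is affine, and so is the principal bundle $(R_\dd)_h\cap R_\dd^{\Theta-{\rm st}}$ over it. The complement of this affine open subset in $(R_\dd)_h$ has codimension at least two, and is therefore empty. Thus $R_\dd^{\kappa_\dd-{\rm sst}}=R_\dd^{\Theta-{\rm st}}$.\\[1ex]
In particular, no $\kappa_\dd$-semistable point is decomposable. The direct sum of the stable factors of a semistable representation is semistable, so every $\kappa_\dd$-semistable point is $\kappa_\dd$-stable.
\end{proof}

We say that a dimension vector $\ee$ {\it splits} $\dd$ if $\kappa_\dd(\ee)=0$, and both $\ee$ and $\dd-\ee$ are dimension vectors of non-zero $\kappa_\dd$-semistable representations. Such an $\ee$ exists precisely when some $\kappa_\dd$-semistable point of $R_\dd$ is not stable, and then $\dd$ is not a Fano root. Proposition \ref{key}, applied to $\ee$ and to $\dd-\ee$, has the following consequence.

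\begin{corollary}\label{splitting} For every $\xx\in\Sigma$ there is $\delta>0$ such that, for $\dd$ near $\xx$, every $\ee\in\mathbb{Z}Q_0$ with
$$\kappa_\dd(\ee)=0\quad\mbox{and}\quad\|\ee-t\dd\|\leq\delta\|\dd\|\mbox{ for some }t\in[1/3,1/2]$$
splits $\dd$.
\end{corollary}

\subsection{Lattice points on the canonical hyperplane}

We use the following quantitative form of Kronecker's approximation theorem, due to H\aa stad \cite{Has}. Let $\Lambda$ be a lattice in a non-zero Euclidean space $H$ of dimension at most $n$, and put $C=6n^2+1$. Then, for every $\yy\in H$, there is a non-zero $\lambda\in\Hom(\Lambda,\mathbb{Z})$ such that
\begin{equation}\label{hastad}
\dist(\yy,\Lambda)\leq C\,\frac{\dist(\lambda(\yy),\mathbb{Z})}{\|\lambda\|}.
\end{equation}
By a {\it rational plane} we mean a two-dimensional subspace of $(\mathbb{R}Q_0)^*$ spanned by integral forms.

\begin{proposition}\label{planes} For every $\xx\in\Sigma$ there is a finite set $\mathcal{P}$ of rational planes such that the following holds for $\dd$ near $\xx$.
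\begin{enumerate}
\item If $\kappa_\dd$ lies in no plane of $\mathcal{P}$, then the vectors splitting $\dd$ span the hyperplane $\ker\kappa_\dd$.
\item If $\dd$ is a Fano root, then some plane of $\mathcal{P}$ contains both $\kappa_\dd$ and an integral form $\ell$ with $\ell(\dd)=1$.
\end{enumerate}
\end{proposition}

\begin{proof} Evaluating (\ref{kappa}) at a source shows $\kappa_\dd\neq0$. Let $H=\ker\kappa_\dd\subset\mathbb{R}Q_0$ and $\Lambda=H\cap\mathbb{Z}Q_0$. Note that $\dd\in\Lambda$.\\[1ex]
We begin with a finiteness observation. Fix $A>0$, and suppose that $0\neq\lambda\in\Hom(\Lambda,\mathbb{Z})$ satisfies $\|\lambda\|\leq A/\|\dd\|$. As $\Lambda$ is a direct summand of $\mathbb{Z}Q_0$, we can extend $\lambda$ to an integral form $\ell$. Write $\ell=s\kappa_\dd+u$ with $s\in\mathbb{R}$ and $u$ orthogonal to $\kappa_\dd$; then $\|u\|=\|\lambda\|$. The Pl\"ucker coordinates
$$\ell(\ii)\kappa_\dd(\jj)-\ell(\jj)\kappa_\dd(\ii)=u(\ii)\kappa_\dd(\jj)-u(\jj)\kappa_\dd(\ii)$$
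of the plane spanned by $\ell$ and $\kappa_\dd$ are integers, not all zero. Their absolute values are at most $\|u\|\,\|\kappa_\dd\|\leq Ab$, where $b$ is again the operator norm of $\{\_,\_\}$. So this plane belongs to a finite set $\mathcal{P}_A$ which does not depend on $\dd$.\\[1ex]
Let $\delta$ be as in Corollary \ref{splitting}, and put $A_0=C/\delta$. Call $0\neq\lambda\in\Hom(\Lambda,\mathbb{Z})$ {\it short} if $\|\lambda\|\leq A_0/\|\dd\|$. By (\ref{hastad}), every $\yy\in H$ satisfies:
\begin{equation}\label{close}
\mbox{if $\lambda(\yy)\in\mathbb{Z}$ for all short $\lambda$, then }\dist(\yy,\Lambda)<\delta\|\dd\|/2.
\end{equation}
Suppose that $\kappa_\dd$ lies in no plane of $\mathcal{P}_{A_0}$. Then there are no short forms. Given a proper subspace $H'\subset H$, choose $\yy\in H$ at distance $\delta\|\dd\|/2$ from $\dd/2$, and at distance at least $\delta\|\dd\|/2$ from $H'$. By (\ref{close}), there is $\ee\in\Lambda\setminus H'$ with $\|\ee-\dd/2\|\leq\delta\|\dd\|$, and this vector splits $\dd$. So the splitting vectors span $H$.\\[1ex]
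Now let $\dd$ be a Fano root. Suppose that some prime $p$ divides $\lambda(\dd)$ for all short $\lambda$. Then $t=\lfloor p/2\rfloor/p$ lies in $[1/3,1/2]$, and (\ref{close}) applies to $\yy=t\dd$. This gives a vector splitting $\dd$, which is impossible. Hence the integers $\lambda(\dd)$, for short $\lambda$, generate $\mathbb{Z}$. They lie in $[-A_0,A_0]$, so $1$ is a sum of at most $A_1$ of them, where $A_1\geq1$ depends only on $A_0$. The corresponding sum $\lambda$ of short forms satisfies $\lambda(\dd)=1$ and $\|\lambda\|\leq A_0A_1/\|\dd\|$.\\[1ex]
Both assertions thus hold for $\mathcal{P}=\mathcal{P}_{A_0}\cup\mathcal{P}_{A_0A_1}$.
\end{proof}

The first alternative has the following geometric meaning.

\begin{lemma}\label{picard} Suppose that all $d_i$ are positive, that $\dd$ is $\kappa_\dd$-amply stable, and that the vectors splitting $\dd$ span $\ker\kappa_\dd$. Then $M=M_\dd^{\kappa_\dd-{\rm sst}}$ has Picard rank one, and its divisor class group has rank $n-1$.
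\end{lemma}

\begin{proof} Let $q:R_\dd^{\kappa_\dd-{\rm sst}}\to M$ be the quotient map. A prime divisor of the normal variety $M$ is Cartier at its generic point, so its preimage contains a divisor. By ample stability, every prime divisor therefore meets $M_\dd^{\kappa_\dd-{\rm st}}$. Hence the class group of $M$ equals the Picard group of the stable locus, which is $\Stab(\dd)\simeq\mathbb{Z}^{n-1}$. In particular, $M$ is not a point.\\[1ex]
The pullback of a line bundle on $M$ is the trivial bundle, linearized by $\chi_\Theta$ for some $\Theta\in\Stab(\dd)$. Since $q$ is a good quotient, $\Theta$ determines the line bundle. Stabilizers act trivially on the fibers of a pullback. If $\ee$ splits $\dd$, there is a semistable point $V'\oplus V''$ with $V'$ of dimension vector $\ee$. Its stabilizer contains the scalings of $V'$, so $\Theta(\ee)=0$. Thus $\Theta$ is proportional to $\kappa_\dd$. The Picard rank is therefore at most one, and it equals one because $M$ is projective.
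\end{proof}

\subsection{Rank two}

Suppose that $r=2$. The quotient of $\mathbb{Z}Q_0$ by the radical of $\{\_,\_\}$ is free of rank two. So there are a surjection $\varphi:\mathbb{Z}Q_0\to\mathbb{Z}^2$ and an integer $m\geq1$ with
$$\{\dd,\ee\}=m\det(\varphi\dd,\varphi\ee).$$
Here $m$ is the greatest common divisor of the arrow multiplicities $|\{\ii,\jj\}|$. The vector $\varphi\dd$ is primitive if and only if the greatest common divisor $\gcd(\kappa_\dd)$ of the values of $\kappa_\dd$ equals $m$.

\begin{proposition}\label{ranktwo} Let $r=2$ and $\xx\in\Sigma$. A dimension vector $\dd$ near $\xx$ is a Fano root if and only if $\varphi\dd$ is primitive.
\end{proposition}

\begin{proof} Since $\kappa_\xx\neq0$, we may assume that $\varphi\dd$ is longer than all $\varphi\ii$.\\[1ex]
Suppose that $\varphi\dd$ is divisible by a prime $p$, and put $t=\lfloor p/2\rfloor/p$. The integral vectors $\ee$ with $\varphi\ee=t\varphi\dd$ form a coset of the fixed lattice $\ker\varphi$. So one of them lies within a distance from $t\dd$ which is bounded independently of $\dd$. It satisfies $\kappa_\dd(\ee)=0$, and splits $\dd$ by Corollary \ref{splitting}. Thus $\dd$ is not a Fano root.\\[1ex]
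Conversely, let $\varphi\dd$ be primitive. By Proposition \ref{key} and Lemma \ref{criterion}, it suffices to show that no vector $\ee$ splits $\dd$. Such a vector satisfies $\varphi\ee=k\varphi\dd$ for an integer $k$. After replacing $\ee$ by $\dd-\ee$ if necessary, we have $k\leq0$. Note that $\kappa_\ee=k\kappa_\dd$.\\[1ex]
Let $V$ be $\kappa_\dd$-semistable of dimension vector $\ee$, and let $i$ be a source of the full subquiver on the support of $\ee$. The simple representation at $i$ is a quotient of $V$, so $\kappa_\dd(\ii)\geq0$. Hence
$$0\leq\sum_{\alpha:i\to j}e_j=\kappa_\ee(\ii)=k\kappa_\dd(\ii)\leq0.$$
So $i$ is also a sink of the support. The simple representation at $i$ is then a subrepresentation of $V$, and we conclude that $\kappa_\dd(\ii)=0$. This means that $\varphi\ii$ is an integral multiple of the longer vector $\varphi\dd$, so $\varphi\ii=0$. But then no arrow of $Q$ starts or ends at $i$, contrary to connectedness.
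\end{proof}

\subsection{The main result}

We can now put the pieces together.

\begin{theorem}\label{main} Let $Q$ be a connected wild acyclic quiver with $n$ vertices, and let $r$ be the rank of its antisymmetrized Euler form. Then
$$\lim_{N\to\infty}\frac{\#\{\mbox{\rm Fano roots $\dd$ with $\|\dd\|\leq N$}\}}{\#\{\mbox{\rm Schur roots $\dd$ with $\|\dd\|\leq N$}\}}=
\begin{cases}6/\pi^2&\mbox{if }r=2,\\ 0&\mbox{if }r\geq4.\end{cases}$$
More precisely, let $K$ be the cone over a compact subset of the Schur cone $\Sigma$.
\begin{enumerate}
\item Let $r=2$. With finitely many exceptions, a dimension vector $\dd\in K$ is a Fano root if and only if $\gcd(\kappa_\dd)$ equals the greatest common divisor of the arrow multiplicities of $Q$.
\item Let $r\geq4$. There are finitely many linear subspaces of $\mathbb{R}Q_0$, of dimension at most $n-r+2$, whose union contains all Fano roots in $K$. For every dimension vector $\dd\in K$ outside this union, $M_\dd^{\kappa_\dd-{\rm sst}}$ has Picard rank one and a divisor class group of rank $n-1$.
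\end{enumerate}
In particular, for $r\geq4$, the variety $M_\dd^{\kappa_\dd-{\rm sst}}$ fails to be $\mathbb{Q}$-factorial for a set of Schur roots of density one.
\end{theorem}

\begin{proof} For any choice of radii $\varepsilon(\xx)$, finitely many of the sets $U_{\varepsilon(\xx)}(\xx)$, with $\xx\in\Sigma$, cover all but finitely many lattice points of $K$. So (1) follows from Proposition \ref{ranktwo}.\\[1ex]
The linear map $\dd\mapsto\kappa_\dd$ has rank $r$. Thus the preimage of a plane has dimension at most $n-r+2$. We take the preimages of the planes provided by Proposition \ref{planes}, together with the lines through the finitely many lattice points which are not covered. Then (2) follows from Proposition \ref{planes}(1), Proposition \ref{key}, and Lemmas \ref{criterion} and \ref{picard}.\\[1ex]
Let $r\geq4$. Since $n-r+2<n$, Lemmas \ref{local} and \ref{schur} show that, outside a negligible set, a Schur root $\dd$ is not a Fano root, and $M_\dd^{\kappa_\dd-{\rm sst}}$ has the ranks stated in (2). By Corollary \ref{count}, a negligible set has density zero among the Schur roots.\\[1ex]
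Let $r=2$. By the same lemmas and Proposition \ref{ranktwo}, the set of Fano roots differs by a negligible set from the set of lattice points $\dd\in\Sigma$ with $\varphi\dd$ primitive. In a suitable basis of $\mathbb{Z}Q_0$, the latter condition says that the first two coordinates of $\dd$ are coprime. The intersection of $\Sigma$ with the unit ball is Jordan measurable, of volume $v$. By M\"obius inversion, its $N$-fold dilate contains $vN^n/\zeta(2)+o(N^n)$ such points. Comparison with Corollary \ref{count} gives the limit $1/\zeta(2)=6/\pi^2$.
\end{proof}

The scarcity in case (2) is caused by the requirement of ampleness. Indeed, let $\dd$ be any indivisible dimension vector near $\xx\in\Sigma$. Choose $\Theta'$ such that $\dd$ is $\Theta'$-coprime, and put $\Theta=k\kappa_\dd+\Theta'$ for large $k$. Then $\dd$ is $\Theta$-coprime, and
$$R_\dd^{\kappa_\dd-{\rm st}}\subset R_\dd^{\Theta-{\rm st}}\subset R_\dd^{\kappa_\dd-{\rm sst}}.$$
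So $\dd$ is $\Theta$-amply stable, and the smooth projective variety $M_\dd^{\Theta-{\rm st}}$ maps birationally onto $M_\dd^{\kappa_\dd-{\rm sst}}$. A multiple of its anticanonical class is the pullback of an ample class. Hence this variety is weak Fano, whatever the value of $r$.

\section{Classes of examples}\label{s5}

\subsection{Quivers of rank two}

We have $r=2$ whenever $n\leq3$. The same holds for a bipartite quiver with sources $i_k$, sinks $j_l$, and $u_kv_l$ arrows from $i_k$ to $j_l$, where the $u_k$ and $v_l$ are positive integers. This class contains the quivers of \cite[Sections 5.1--5.3]{FRS}. For each wild quiver of these kinds, a proportion $6/\pi^2$ of all Schur roots yields Fano manifolds of Picard rank $n-1$.\\[1ex]
If the underlying graph of $Q$ is a tree, then $r=2$ if and only if some vertex meets all arrows. Indeed, any other tree contains a path with four vertices as a full subgraph, and $\{\_,\_\}$ is non-degenerate on the span of these vertices. So, for all other wild trees, the Fano roots have density zero.

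\subsection{Linear series}

Under the numerical hypothesis of \cite{FRS}, the necessary condition of Proposition \ref{planes} can be sharpened to an exact criterion.

\begin{proposition} Let $\xx\in\Sigma$. A dimension vector $\dd$ near $\xx$ is $\kappa_\dd$-coprime if and only if there are an integral form $\ell$ with $\ell(\dd)=1$, and a real number $s$, such that $\ell-s\kappa_\dd$ is positive on all $\ii$.
\end{proposition}

\begin{proof} Given $\ell$ and $s$, let $\ee\leq\dd$ be a dimension vector other than $0$ and $\dd$. If $\kappa_\dd(\ee)=0$, then the integer $\ell(\ee)$ lies strictly between $0$ and $1$, which is absurd.\\[1ex]
Conversely, let $\dd$ be $\kappa_\dd$-coprime. By Proposition \ref{key} and Lemma \ref{criterion}, it is a Fano root. So Proposition \ref{planes} gives a plane $\Pi\in\mathcal{P}$ spanned by $\kappa_\dd$ and an integral form $\ell$ with $\ell(\dd)=1$. Suppose that $\Pi$ annihilates a non-zero vector $\ee\geq0$. Since $\Pi$ is rational, we can take $\ee$ integral and depending only on $\Pi$. As $\mathcal{P}$ is finite, we then have $e_i<d_i$ for all $i$ when $\dd$ is near $\xx$, contradicting coprimality. By Gordan's theorem of the alternative, $\Pi$ therefore contains a form $u$ which is positive on all $\ii$. Then $u/u(\dd)=\ell-s\kappa_\dd$ for some $s$.
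\end{proof}

Next we show that the bound $n-r+2$ of Theorem \ref{main} is attained, for every even $r=2s$. Choose coprime integers $q>p\geq s$, and an integral $p\times q$-matrix $E$ of rank $s-1$ whose rows and columns all sum to zero. Let $M\geq3$ be an integer exceeding all $|E_{kl}|$. Let $Q$ have sources $i_1,\ldots,i_p$, sinks $j_1,\ldots,j_q$, and $M+E_{kl}$ arrows from $i_k$ to $j_l$. The matrix $(M+E_{kl})$ has rank $s$, so $r=2s$.\\[1ex]
Write $\dd=(\dd',\dd'')$ according to sources and sinks, and let $a$ and $b$ be the sums of the entries of $\dd'$ and of $\dd''$. The equations $E^t\dd'=0$ and $E\dd''=0$ define a subspace $L$ of dimension $n-r+2$. For $\dd\in L$, we have
$$\kappa_\dd(\ii_k)=Mb,\qquad\kappa_\dd(\jj_l)=-Ma.$$
Thus $\dd$ is $\kappa_\dd$-coprime as soon as $a$ and $b$ are coprime. The map $\dd\mapsto(a,b)$ sends the lattice points of $L$ onto $p'\mathbb{Z}\times q'\mathbb{Z}$, for divisors $p'$ of $p$ and $q'$ of $q$. These are coprime, so $a$ and $b$ are coprime for a positive proportion of the lattice points of any open cone in $L$. Finally, the vector $\mathbf{1}$ with all entries equal to one lies in $L\cap F^\circ$. By Proposition \ref{key} and Lemma \ref{criterion}, we obtain:

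\begin{corollary} For this quiver and small $\varepsilon$, the number of Fano roots in $U_\varepsilon(\mathbf{1})$ of norm at most $N$ has exact order of magnitude $N^{n-r+2}$.
\end{corollary}

\subsection{Quivers without multiple arrows}

For these quivers, the numerical hypothesis of \cite{FRS} is restrictive even for small dimension vectors. We use a theorem of Sissokho \cite{Sis}: if a sequence of $h$ positive and $k$ negative integers has sum zero, and no non-empty proper subsequence has sum zero, then the sum of the positive terms is at least $hk$.\\[1ex]
Let $\dd$ be $\kappa_\dd$-coprime, with all $d_i$ positive. Then $Q_0$ is the disjoint union of the non-empty sets $Q_+$ and $Q_-$ of vertices on which $\kappa_\dd$ is positive, respectively negative. Decompose $\dd=\dd_++\dd_-$ accordingly. The sequence consisting of $d_i$ copies of $\kappa_\dd(\ii)$, for each $i$, satisfies the assumption of the theorem. Hence
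$$\sum_{i\in Q_+}\sum_{j\in Q_-}d_id_j\leq\kappa_\dd(\dd_+)=\{\dd_-,\dd_+\}\leq\sum_{\substack{\alpha:i\to j\\ i\in Q_+,\ j\in Q_-}}d_id_j.$$
If $Q$ has no multiple arrows, this forces an arrow from every vertex of $Q_+$ to every vertex of $Q_-$. In a tree, one of the two sets is then a single vertex, and there is no room for further arrows. We have shown:

\begin{proposition} Suppose that $Q$ has no multiple arrows, and that some $\dd$ with positive entries is $\kappa_\dd$-coprime. Then $Q$ contains a complete bipartite subquiver on the full set of vertices. If the underlying graph of $Q$ is a tree, then $Q$ is a subspace quiver or the opposite of one.
\end{proposition}

\begin{thebibliography}{99}

\bibitem{BR} P. Belmans, M. Reineke, Series of Fano quiver moduli from extended Dynkin quivers. \texttt{arXiv:2610.22203}

\bibitem{Bor} A. Borisov, On classification of toric singularities. J. Math. Sci. {\bf 94} (1999), 1111--1113.

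\bibitem{FRS} H. Franzen, M. Reineke, S. Sabatini, Fano quiver moduli. Canad. Math. Bull. {\bf 64} (2021), no. 4, 984--1000.

\bibitem{Has} J. H\aa stad, Dual vectors and lower bounds for the nearest lattice point problem. Combinatorica {\bf 8} (1988), 75--81.

\bibitem{Kac1} V. Kac, Infinite root systems, representations of graphs and invariant theory. Invent. Math. {\bf 56} (1980), 57--92.

\bibitem{Kac2} V. Kac, Infinite root systems, representations of graphs and invariant theory II. J. Algebra {\bf 78} (1982), 141--162.

\bibitem{KacB} V. Kac, Infinite dimensional Lie algebras. Third edition, Cambridge University Press, 1990.

\bibitem{King} A. King, Moduli of representations of finite-dimensional algebras. Quart. J. Math. Oxford Ser. (2) {\bf 45} (1994), 515--530.

\bibitem{Law} J. Lawrence, Finite unions of closed subgroups of the $n$-dimensional torus. In: Applied geometry and discrete mathematics, DIMACS Ser. {\bf 4}, Amer. Math. Soc., 1991, 433--441.

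\bibitem{OAI} OpenAI, The generalized Mukai conjecture. Preprint, September 2026, \texttt{github.com/openai/math}

\bibitem{RMukai} M. Reineke, The Mukai conjecture for Fano quiver moduli. Algebr. Represent. Theory {\bf 27} (2024).

\bibitem{RS} M. Reineke, S. Schr\"oer, Brauer groups for quiver moduli. Algebr. Geom. {\bf 4} (2017), 452--471.

\bibitem{Scho} A. Schofield, General representations of quivers. Proc. London Math. Soc. (3) {\bf 65} (1992), 46--64.

\bibitem{Sis} P. Sissokho, A note on minimal zero-sum sequences over $\mathbb{Z}$. Acta Arith. {\bf 166} (2014), 279--288.

\end{thebibliography}
\end{document}
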